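\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\rightsquigarrow}

\title{Sample autocovariance matrices of general stationary processes:\\ existence and form of the limiting spectral distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

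\begin{abstract}
We determine the limiting spectral distribution of the $n\times n$ sample autocovariance matrix of any ergodic time series with finite variance that is the sum of a regular process and a process with singular spectrum. Every linear process with square summable coefficients is covered. The convergence is almost sure and the limit is the law of $f(U)Y$, where $f$ is the spectral density, $U$ is uniform, and $Y$ is an independent variable with a universal law. We prove that $Y$ has a density and support $[0,\infty)$, and we find the exact exponential rate of its tail. Regularity cannot be replaced by mixing: we construct a bounded mixing white noise for which there is no limit. On the other hand, inconsistency requires no dependence assumption. It holds for every strictly stationary process with finite variance whose spectrum is not purely singular. The product formula extends to the banded matrices and to a variant that is not non-negative definite.

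\medskip\noindent\emph{Keywords:} absolute continuity; autocovariance matrix; long memory; periodogram; regular process; spectral distribution; Toeplitz matrix.
\end{abstract}

\section{Introduction}

Let $X=\{X_t\}_{t\in\Z}$ be a real, centred, square integrable time series whose covariances $\gamma_X(k)=\E X_tX_{t+k}$ do not depend on $t$. Write $\T=\R/\Z$ and $e(x)=\exp(2\pi ix)$, and let $U$ be uniform on $\T$. The \emph{spectral measure} $\nu_X$ is defined by $\gamma_X(k)=\int_\T e(k\omega)\,d\nu_X(\omega)$. We call the density $f_X$ of its absolutely continuous part the \emph{spectral density}. The \emph{autocovariance matrix} (ACVM) is $\Sigma_n(X)=((\gamma_X(i-j)))_{i,j\le n}$, and its usual estimate is the \emph{sample ACVM}
\begin{equation}
\Gamma_n(X)=((\hat\gamma_X(i-j)))_{1\le i,j\le n},\qquad \hat\gamma_X(k)=\frac1n\sum_{t=1}^{n-|k|}X_tX_{t+|k|}.
\end{equation}

The \emph{empirical spectral distribution} (ESD) $F^A$ of a Hermitian matrix $A$ gives equal mass to each of its eigenvalues. A weak limit of ESDs is a \emph{limiting spectral distribution} (LSD). By Szeg\H{o}'s theorem, in the form given in \cite{TZ}, the LSD of $\Sigma_n(X)$ is the law of $f_X(U)$. As in Basak, Bose and Sen \cite{BBS}, an estimator is called \emph{consistent} if it has this same LSD. For consistency of banded and tapered estimators in operator norm, see Wu and Pourahmadi \cite{WP} and Xiao and Wu \cite{XW}.

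The main theorem of \cite{BBS} concerns $X_t=\sum_k\theta_k\varepsilon_{t-k}$, where $\sum|\theta_k|<\infty$ and the innovations are independent and either identically distributed or uniformly bounded. It states that $\Gamma_n(X)$ has an LSD almost surely (a.s.), and that this LSD does not depend on the law of the innovations. If all $\theta_k\ge0$, it also states that the support is unbounded, so that $\Gamma_n(X)$ is inconsistent. The limit is described through sums over matched words, and Remark 2.1(iv) of \cite{BBS} leaves open how it is related to the limit for i.i.d.\ data. Such a relation is known for Toeplitz matrices that are linear in the data (Bose and Sen \cite{BS}). K\"uhn and Sollich \cite{KS} predicted one for a related, non-Toeplitz, autocovariance estimator with summable $\gamma_X$. Their non-rigorous computation, supported by simulations, gives the white noise limit rescaled by $f_X(U)$. We know of no proof of such a formula for $\Gamma_n(X)$, and of no extension of the theorem of \cite{BBS} beyond its hypotheses.

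Theorem \ref{main} proves this formula with a.s.\ convergence. It needs no linearity, no summability, no mixing rate and no moment beyond the second. Theorem \ref{shape} describes the limit. It is then natural to ask whether the two conclusions of \cite{BBS}, convergence and inconsistency, hold for \emph{all} stationary ergodic processes. Theorem \ref{all} answers both questions. Inconsistency always holds unless $f_X=0$ a.e., while convergence can fail even for a bounded mixing process.

Three other matrices from \cite{BBS} can be treated in the same way. Let $m_n\le n$ be integers with $m_n\to\infty$ and $m_n/n\to\alpha\in[0,1]$. The \emph{type I banded} matrix $\Gamma_n^{\alpha,I}(X)$ is obtained by setting $\hat\gamma_X(k)$ to zero for $|k|\ge m_n$. The \emph{type II banded} matrix $\Gamma_n^{\alpha,II}(X)$ is the leading $m_n\times m_n$ block of $\Gamma_n(X)$. Finally,
\begin{equation}
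\Gamma_n^*(X)=((\gamma^*_X(|i-j|)))_{1\le i,j\le n},\qquad \gamma_X^*(k)=\frac1n\sum_{t=1}^nX_tX_{t+k}.
\end{equation}
In \cite{BBS}, the results for $\Gamma_n^*$ and $\Gamma_n^{\alpha,I}$ need bounded innovations. Theorem \ref{variants} removes this restriction, and so settles the question raised in Remark 3.1 there.

Our approach is to study the periodogram in a window of width $1/n$ around a random frequency. Almost sure limit theorems at a random frequency go back to Salem and Zygmund \cite{SZ}, and functional versions are due to Angst and Poly \cite{AP}. The factor $\sqrt{f_X(U)}$ appears in the work of Angst, Pautrel and Poly \cite{APP} on Gaussian coefficients, and of Angst, Nguyen and Poly \cite{ANP} on other dependent coefficients. For regular processes, Peligrad and Wu \cite{PW} proved a central limit theorem at almost every fixed frequency, and Merlev\`ede and Peligrad \cite{MP} found the LSD of sample covariance matrices built from many independent copies. Lemma \ref{clt} is an almost sure, single-sample result in this line. To pass to eigenvalues we use the circulant embedding with which Sen and Vir\'ag \cite{SV1,SV2} studied symmetric random Toeplitz matrices.

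\section{Main results}

Let $\mathsf T$ be an invertible ergodic measure preserving map of the probability space, and let $X_t=X_0\circ\mathsf T^t$. Let $\F_t=\mathsf T^{-t}\F_0$ be an increasing sequence of $\sigma$-fields, and put $\F_{-\infty}=\bigcap_t\F_t$ and $\F_\infty=\bigvee_t\F_t$. Decompose
\begin{equation}\label{decomp}
X_t=R_t+D_t,\qquad R_t=\E(X_t|\F_\infty)-\E(X_t|\F_{-\infty}).
\end{equation}
If $D=0$, the process is called \emph{regular}. For the natural filtration this means that $\E(X_0|\F_{-\infty})=0$.

\begin{assumption}\label{A}
$X$ is as above, $\E X_0=0$, $\E X_0^2<\infty$, and for some such filtration $\nu_D$ is singular with respect to Lebesgue measure (possibly zero).
\end{assumption}

\begin{assumption}\label{B}
$X_t=\sum_{k\in\Z}\theta_k\varepsilon_{t-k}$ with $\sum\theta_k^2<\infty$. The $\varepsilon_t$ are independent with mean $0$ and variance $1$, and are (a) identically distributed or (b) uniformly bounded.
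\end{assumption}

Every centred square integrable process of the form $X_t=g((\varepsilon_{t+k})_{k\in\Z})$ with i.i.d.\ $\varepsilon_t$ is regular, so Assumption \ref{B}(a) is a special case of Assumption \ref{A}. Stationary ergodic martingale differences and stationary strongly mixing sequences are also regular. Assumption \ref{A} also covers every centred ergodic Gaussian process, since such a process can be realised as a two-sided moving average plus an independent process with singular spectrum. Square summability in Assumption \ref{B} is necessary for the series to converge in $L^2$.

\begin{theorem}[Sample ACVM]\label{main}
There is a universal distribution $G$ on $[0,\infty)$ with the following property. Under Assumption \ref{A} or \ref{B}, a.s.\ $F^{\Gamma_n(X)}$ converges weakly to the law $F$ of
\[
f_X(U)\,Y,
\]
where $Y\sim G$ is independent of $U$.
\end{theorem}

To describe $G$, let $v_\sigma$, for a permutation $\sigma$ of $\{1,\dots,h\}$, be the volume of the polytope
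\begin{equation}\label{poly}
\Big\{(u,s_1,\dots,s_h)\in[0,1]^{h+1}:\ u+\sum_{l\le k}(s_l-s_{\sigma(l)})\in[0,1]\text{ for }1\le k\le h\Big\}.
\end{equation}
Also put
\[
\kappa=\sup\Big\{\int_\R|\hat g|^4:\ g\in L^2[0,1],\ \|g\|_2=1\Big\}\approx0.687 ,
\]
where $\hat g(x)=\int g(s)e(xs)\,ds$. The number $\sqrt\kappa=0.8288\ldots$ is the constant found in \cite{SV2} for the top eigenvalue of a random symmetric Toeplitz matrix. Onatski \cite{On} treats the norm of non-symmetric rectangular ones.

\begin{theorem}[Description of the limit]\label{shape}
Let $f\ge0$ be integrable and not a.e.\ zero, and let $F$ be the law of $f(U)Y$.

\textup{(a)} The moments of $G$ are $\beta_h=\sum_\sigma v_\sigma\le h!$, and they determine $G$. Hence $\int x^h\,dF=\beta_h\int_\T f^h$.

\textup{(b)} $\displaystyle\lim_{x\to\infty}x^{-1}\log(1-F(x))=-\frac1{\kappa\|f\|_\infty}$, where $1/\infty=0$.

\textup{(c)} The support of $F$ is $[0,\infty)$.

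\textup{(d)} $G(y)\le2y$ for $y\ge0$, and $G$ has a density that lies in $L^p_{\rm loc}(0,\infty)$ for every $p<\infty$. Hence $F$ has mass $\Prob(f(U)=0)$ at zero and is absolutely continuous on $(0,\infty)$.

\textup{(e)} $F$ determines the law of $f(U)$.
\end{theorem}

\begin{rem}
(i) Evaluating \eqref{poly} gives $\beta_1=1$, $\beta_2=5/3$ and $\beta_3=4$, in agreement with the i.i.d.\ column of Table 3 in \cite{BBS}. For an MA(1) process with $\gamma_j=\gamma_X(j)$, the second and third moments of $F$ are $\frac53(\gamma_0^2+2\gamma_1^2)$ and $4(\gamma_0^3+6\gamma_0\gamma_1^2)$. The coefficients of the terms containing $\gamma_1$ differ from those printed in that table, which appear to be in error.

(ii) By (e), two processes covered by Theorem \ref{main} have the same LSD exactly when their spectral densities have the same distribution. This accounts for the symmetries in Remark 2.2(iii) of \cite{BBS}.

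(iii) We have not found a closed form for $G$, and we do not prove that its density is bounded or smooth.
\end{rem}

\begin{theorem}[Arbitrary stationary processes]\label{all}
\textup{(a)} Let $X$ be any centred strictly stationary process with $\E X_0^2<\infty$. Then $F^{\Gamma_n(X)}$ converges in probability to the law of $f_X(U)$ if and only if $f_X=0$ a.e.

\textup{(b)} There is a bounded, strictly stationary, pairwise independent process $X$ with mean $0$ and variance $1$, mixing in the sense of ergodic theory, for which $F^{\Gamma_n(X)}$ converges in probability to $G$ along one subsequence and to $\delta_0$ along another.
\end{theorem}

Part (b) shows that the condition on $D$ in Assumption \ref{A} cannot be dropped. We do not claim that it is necessary for each individual process.

\begin{theorem}[Modified and banded sample ACVM]\label{variants}
Suppose that Assumption \ref{A} or \ref{B} holds and that $\hat\gamma_X(0)\to\int f_X$ a.s. Then a.s.\ the LSDs of $\Gamma_n^*(X)$, $\Gamma_n^{\alpha,I}(X)$ and $\Gamma_n^{\alpha,II}(X)$ exist and are the laws of
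\[
f_X(U)Y^*,\qquad f_X(U)Y^{\alpha,I},\qquad f_X(U)Y^{\alpha,II}.
\]
The second factors are independent of $U$, and their laws do not depend on $X$. For $\alpha=0$ we have $Y^{0,I}=Y^{0,II}=1$, so both banded matrices are consistent.
\end{theorem}

\begin{rem}
The condition on $\hat\gamma_X(0)$ holds for every regular process (see Step 3 of the proof of Lemma \ref{clt}), and so under Assumption \ref{B}(a). It also holds under Assumption \ref{B}(b) if $\sum|\theta_k|<\infty$, since $X$ is then a uniform limit of bounded finitely dependent processes.
\end{rem}

\section{Proofs}

We first show that the LSD of a Toeplitz matrix can be read from the local limit of its symbol, and then find that limit for the periodogram. The properties of $G$ are obtained from Gaussian data. Norms $\|\cdot\|_p$ of functions on $\T$ are taken with respect to Lebesgue measure, and constants $C,c$ may change from line to line. We use the following standard facts.

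\smallskip
(F1) (See \cite{Zyg}.) If $K_n$ is the Fej\'er kernel, then $K_n*\nu_X\to f_X$ a.e. The sum $\sum_{t=1}^ne(t\omega)$ has $L^1$ norm $O(\log n)$. Let $S_m$ retain the Fourier coefficients with $|k|<m$. Kolmogorov's inequality states that $\Prob(|S_mg(U)|>u)\le C\|g\|_1/u$, uniformly in $m$. In particular $S_mg\to g$ in measure for $g\in L^1$.

(F2) (See \cite{Bh}.) A perturbation of rank $r$ changes the counting function of the singular values, or of the eigenvalues in the Hermitian case, by at most $r$. The $\ell^1$ distance between the ordered lists of these values is at most the trace norm of the perturbation.

(F3) (See \cite{Led}.) Let $\Phi$ be $L$-Lipschitz for the Euclidean norm. For a standard complex Gaussian vector, $\Prob(\Phi>\E\Phi+u)\le e^{-u^2/L^2}$. If $\Phi$ is also convex and the coordinates are independent and bounded by $K$, then Talagrand's inequality gives $\Prob(\Phi>\E\Phi+u)\le Ce^{-cu^2/(KL)^2}$.

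\smallskip
For $g\in L^1(\T)$, let $T_m(g)$ be the $m\times m$ matrix with entries $\int g(\omega)e((k-j)\omega)\,d\omega$. With $\hat v(\omega)=\sum_kv_ke(k\omega)$ we have $\langle T_m(g)v,v\rangle=\int g|\hat v|^2$. For a real or complex sequence $X$ put
\[
Z_n^X(\omega)=n^{-1/2}\sum_{t=1}^nX_te(t\omega),\qquad \tilde Z_n^X(\omega)=n^{-1/2}\sum_{t=n+1}^{2n}X_te(t\omega),\qquad I_n=|Z_n^X|^2 .
\]
For real $X$ we have $\Gamma_n(X)=T_n(I_n)$. Since $\E|Z_n^X|^2=K_n*\nu_X$, the triangle inequality and (F1) give
\begin{equation}\label{sqrtf}
|\sqrt{f_X}-\sqrt{f_{X'}}|\le\sqrt{f_{X-X'}}\quad\text{a.e.}
\end{equation}
for jointly weakly stationary $X$ and $X'$.

Let $g_n$ be functions on $\T$, possibly vector valued, and let $V$ be a process defined on a space carrying $U$. We write $g_n\loc V$ if, for all rational $x_1,\dots,x_k$,
\[
\big(U,g_n(U+x_1/n),\dots,g_n(U+x_k/n)\big)\to\big(U,V(x_1),\dots,V(x_k)\big)\quad\text{in law}.
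\]
The $g_n$ may be random and independent of $U$. The phrase ``a.s.\ $g_n\loc V$'' means that the convergence holds for almost every fixed realisation of the data, so that only $U$ is random. Finally, let $B$ be a complex Brownian motion with $\E|B(1)|^2=1$, independent of $U$, and put
\[
Z(x)=\int_0^1e(xs)\,dB(s),\qquad\tilde Z(x)=\int_1^2e(xs)\,dB(s).
\]

\subsection{Proof of Theorem \ref{main}}

\subsubsection{From the symbol to the LSD}

Fix $\alpha\in(0,1]$. Let $\Pi$ be the orthogonal projection on $\ell^2(\Z)$ with entries $\Pi_{jl}=\int_0^{\alpha/2}e((j-l)s)\,ds$, and write $[y]_M=\max(-M,\min(y,M))$. For a real process $V$ put
\begin{equation}\label{HM}
H^M=\Pi\,\diag([V(j/2)]_M)_{j\in\Z}\,\Pi .
\end{equation}
Let $\mu_\alpha^M[V]$ be the expected spectral measure of $H^M$ at the unit vector $\sqrt{2/\alpha}\,\Pi\delta_0$. Let $\mu_\alpha[V]$ be its weak limit as $M\to\infty$, if there is one.

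\begin{lem}\label{local}
\textup{(a)} Let $g_n$ be real trigonometric polynomials of degree less than $n$ with $g_n\loc V$. Let $m=m_n\le n$ with $m/n\to\alpha$. Then $\mu_\alpha[V]$ exists and $\E F^{T_m(g_n)}\to\mu_\alpha[V]$. The same holds along subsequences.

\textup{(b)} Suppose that $\mu_\alpha[V]$ exists, $V$ is independent of $U$, and $f\ge0$. Then $\mu_\alpha[f(U)V]$ is the law of $f(U)Y'$, where $Y'\sim\mu_\alpha[V]$ is independent of $U$.
\end{lem}

\begin{proof}
(a) A trigonometric polynomial of degree less than $2n$ is integrated exactly by its average over $2n$ equally spaced points. Applying this to $g_n|\hat v|^2$ gives, for every $\omega$,
\begin{equation}\label{embed}
T_m(g_n)=W^*\Delta W,\qquad\Delta=\diag\big(g_n(\omega+\tfrac j{2n})\big),\qquad W_{jk}=\frac{e(k(\omega+\frac j{2n}))}{\sqrt{2n}},
\end{equation}
where $-n\le j<n$ and $1\le k\le m$. The matrix $W$ is an isometry, and $\Pi_n=WW^*$ is a circulant projection that does not depend on $\omega$. Extended by zero to $\ell^2(\Z)$, it converges entrywise to the projection $\Pi$, and therefore strongly.

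Take $\omega=U$, and let $\mu_n^M$ be the expected ESD of $W^*[\Delta]_MW$. By (F2), with $\|\cdot\|_\infty$ the uniform distance between distribution functions,
\begin{equation}\label{rank}
\limsup_n\|\E F^{T_m(g_n)}-\mu_n^M\|_\infty\le\epsilon_M:=(2/\alpha)\Prob(|V(0)|\ge M).
\end{equation}
The law of $\Delta$ is invariant under cyclic shifts. So for $h\ge1$ the $h$th moment of $\mu_n^M$ is
\[
\frac{2n}m\,\E\big\langle(\Pi_n[\Delta]_M\Pi_n)^h\delta_0,\delta_0\big\rangle .
\]
By Skorokhod's representation we may assume that every entry of $\Delta$ converges a.s. Then $\Pi_n[\Delta]_M\Pi_n\to H^M$ strongly, with norms at most $M$. The moments therefore converge, and $\mu_n^M\to\mu_\alpha^M[V]$. By \eqref{rank}, $\|\mu_\alpha^M[V]-\mu_\alpha^{M'}[V]\|_\infty\le\epsilon_M+\epsilon_{M'}$. Hence $\mu_\alpha[V]$ exists, and \eqref{rank} identifies it as the limit.

(b) Condition on $U$, use $[cy]_M=c[y]_{M/c}$ for $c>0$, and let $M\to\infty$.
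\end{proof}

\subsubsection{The local limit of the periodogram}

\begin{lem}\label{clt}
Under Assumption \ref{A} or \ref{B}, a.s.\ $(Z_n^X,\tilde Z_n^X)\loc\sqrt{f_X(U)}\,(Z,\tilde Z)$.
\end{lem}

\begin{proof}
\emph{Step 1: bounded martingale differences.} Let $\varepsilon_t$ be uniformly bounded martingale differences in $\R^r$. Suppose that $\Xi_t=\E(\varepsilon_t\varepsilon_t^{\top}|\F_{t-1})$ satisfies $n^{-1}\sum_{t\le n}\Xi_t\to\mathrm{Id}$ a.s. We show that a.s.\ $(Z_n^\varepsilon,\tilde Z_n^\varepsilon)$ converges locally to $r$ independent copies of $(Z,\tilde Z)$.

A real linear functional of the values at finitely many points $\omega+x_j/n$ has the form
\[
\Lambda_n(\omega)=\sum_{t=1}^{2n}b_t(\omega)\cdot\varepsilon_t,\qquad b_t(\omega)=n^{-1/2}\re[e(t\omega)\phi(t/n)],
\]
where $\phi:(0,2]\to\C^r$ is an exponential polynomial on $(0,1]$ and on $(1,2]$. The same functional of the proposed limit is centred normal with variance $\varsigma^2=\frac12\int|\phi|^2$. Parseval's identity gives $\|\Lambda_n\|_2\le C\sup|\phi|$, so countably many $\phi$ suffice. It is thus enough to prove, for fixed $\phi$ and $l\in\Z$, that a.s.
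\begin{equation}\label{cf}
\int_\T e(l\omega)e^{i\Lambda_n(\omega)}\,d\omega\to\mathbf 1_{\{l=0\}}e^{-\varsigma^2/2}.
\end{equation}

Put $C_n(\omega,\omega')=\sum_tb_t(\omega)^{\top}\Xi_tb_t(\omega')$. This function is uniformly bounded. It is a combination of the characters $e(t(\pm\omega\pm\omega'))$, $1\le t\le2n$, with coefficients $O(1/n)$. Hence $\iint C_n^2=O(1/n)$. On the diagonal, Parseval's identity gives in the same way
\[
\Big\|C_n(\omega,\omega)-\frac1{2n}\sum_t\phi(t/n)^*\Xi_t\phi(t/n)\Big\|_{L^2(d\omega)}=O(n^{-1/2}).
\]
Approximating $\phi$ by step functions shows that a.s.\ $C_n(\omega,\omega)\to\varsigma^2$ in $L^2(d\omega)$.

For non-random vectors $b_t=O(n^{-1/2})$ and large $n$, define
\[
\mathcal E(b)=\prod_{t\le 2n}\frac{e^{ib_t\cdot\varepsilon_t}}{\E(e^{ib_t\cdot\varepsilon_t}|\F_{t-1})}
=\exp\Big(i\sum_tb_t\cdot\varepsilon_t+\frac12\sum_tb_t^{\top}\Xi_tb_t+O(n^{-1/2})\Big).
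\]
It is uniformly bounded and has mean $1$. The second expression gives
\[
\mathcal E(b(\omega))\,\overline{\mathcal E(b(\omega'))}=\mathcal E(b(\omega)-b(\omega'))\exp\big(C_n(\omega,\omega')+O(n^{-1/2})\big).
\]
Consequently
\[
\E\Big|\int e(l\omega)\big(\mathcal E(b(\omega))-1\big)d\omega\Big|^2\le C\,\E\iint|C_n|+Cn^{-1/2}=O(n^{-1/2}).
\]
By the Borel--Cantelli lemma, the integral on the left tends to zero a.s.\ along $n=k^3$. Since
\[
e^{i\Lambda_n(\omega)}=\mathcal E(b(\omega))\exp\big(-\tfrac12C_n(\omega,\omega)+O(n^{-1/2})\big),
\]
\eqref{cf} holds along the cubes. Finally, extend $\phi$ by zero. If $n'/n\to1$, then
\[
\|\Lambda_n-\Lambda_{n'}\|_2^2\le C\sum_t|n^{-1/2}\phi(t/n)-n'^{-1/2}\phi(t/n')|^2\to0 .
\]
So \eqref{cf} holds along all $n$.

\smallskip
\emph{Step 2: finite filters.} Let $X_t=\sum_{|k|\le q}\theta_k\cdot\varepsilon_{t-k}$, with $\theta_k\in\R^r$, $\varepsilon$ as in Step 1, and $\E\varepsilon_t\varepsilon_t^\top=\mathrm{Id}$. Put $\Theta(\omega)=\sum\theta_ke(k\omega)$, so that $f_X=|\Theta|^2$. Uniformly on $\T$ we have $Z_n^X=\Theta\cdot Z_n^\varepsilon+O(n^{-1/2})$, and similarly for $\tilde Z_n$. Given $U$, the combination of $r$ independent complex Brownian motions with coefficients $\Theta(U)$ has the law of $|\Theta(U)|B$. This proves the lemma for $X$.

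The remaining steps are approximations. The error at each point $U+x/n$ has the same law as the error at $U$. So it suffices to find, for each $\delta>0$, a process $X'$ satisfying the lemma such that $\|\sqrt{f_X}-\sqrt{f_{X'}}\|_2\le\delta$ and a.s.\ $\limsup_n\|Z_n^{X-X'}\|_1\le\delta$, together with the same bound for $\tilde Z_n$. The arguments for $Z_n$ and $\tilde Z_n$ are identical, and we write out the first.

\smallskip
\emph{Step 3: regular processes.} Let $\mathcal M=L^2(\F_0)\ominus L^2(\F_{-1})$. If $X$ is regular, then $X_0=\sum_{k\in\Z}d_k\circ\mathsf T^{-k}$ in $L^2$, where $d_k$ is the projection of $X_k$ on $\mathcal M$. The projection maps bounded variables to bounded variables, so bounded elements are dense in $\mathcal M$. Hence $X_0$ is within $\delta$ in $L^2$ of a finite sum $X_0'=\sum_{|k|\le q}d_k'\circ\mathsf T^{-k}$ with bounded $d_k'\in\mathcal M$.

Let the coordinates of $\varepsilon_0$ be an orthonormal basis of the span of the $d_k'$, and let $\varepsilon_t=\varepsilon_0\circ\mathsf T^t$. By the ergodic theorem $X'$ is as in Step 2. Also a.s.
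\[
\|Z_n^{X-X'}\|_2^2=\frac1n\sum_{t\le n}(X_t-X_t')^2\to\E(X_0-X_0')^2\le\delta^2 .
\]
Together with \eqref{sqrtf}, this proves the lemma for regular $X$, and hence under Assumption \ref{B}(a). The identity $\int f_{X'}=\E X_0'^2$ passes to the limit, so $\int f_X=\E X_0^2$ for regular $X$.

\smallskip
\emph{Step 4: the singular part.} Under Assumption \ref{A}, the process $R$ in \eqref{decomp} is regular, and $f_X=f_R$ by \eqref{sqrtf}. It remains to show that $\|Z_n^D\|_1\to0$ a.s. Trigonometric polynomials are dense in $L^2(\nu_D+d\omega)$ and $\nu_D$ is singular. So there is $p=\sum p_ke(k\omega)$ with $\|1-p\|_2\le\delta$ and $\int|p|^2d\nu_D\le\delta^2$.

Put $D_t'=\sum p_kD_{t-k}$. As $\nu_D$ is symmetric, $\E|D_0'|^2\le\delta^2$. We have $D_t=o(\sqrt t)$ a.s., so the boundary terms $Z_n^{D'}-pZ_n^D$ tend to zero uniformly. By the Cauchy--Schwarz inequality and the ergodic theorem,
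\[
\limsup_n\|Z_n^D\|_1\le\limsup_n\big(\|1-p\|_2\|Z_n^D\|_2+\|Z_n^{D'}\|_2\big)\le\delta(\E D_0^2)^{1/2}+\delta .
\]

\smallskip
\emph{Step 5: Assumption \ref{B}(b).} Let $X'$ be a finite truncation of the series, chosen so that the omitted coefficients $\vartheta$ have $\ell^2$ norm at most $\delta$. Step 2 applies to $X'$. The function $\Phi(\varepsilon)=\|Z_n^{\vartheta*\varepsilon}\|_1$ is a seminorm, and $\E\Phi\le\delta$.

For $a\in\ell^2$, the function $\sqrt n\,Z_n^{\vartheta*a}$ is a block of $n$ terms of the Fourier series of $\hat\vartheta\hat a$, and $\|\hat\vartheta\hat a\|_1\le\delta\|a\|_2$. By (F1), $\Phi$ is Lipschitz with constant $O(n^{-1/2}\log n)$. Apply (F3) with all but finitely many innovations set to zero, and pass to the limit. This gives $\Prob(\Phi>\delta+u)\le C\exp(-cu^2n/\log^2n)$. Hence $\limsup_n\Phi\le\delta$ a.s.
\end{proof}

By Lemma \ref{clt}, a.s.\ $I_n\loc f_X(U)|Z|^2$. Lemma \ref{local}(a), applied to a realisation of i.i.d.\ signs, shows that
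\[
G:=\mu_1[\,|Z|^2\,]
\]
exists. Now apply both parts of Lemma \ref{local} to a fixed realisation of $X$. This proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{shape}}

For $x\in\C^n$ let $A(x)=\diag(Z_n^x(j/2n))\,W$, where $W$ is as in \eqref{embed} with $\omega=0$ and $m=n$. Then $A$ is linear in $x$, and $A(x)^*A(x)=T_n(|Z_n^x|^2)$. Let $\xi$ be a standard complex Gaussian vector, and put $H_n=A(\xi)^*A(\xi)$. The law of $(Z_n^\xi(\omega+x/n))_x$ does not depend on $\omega$, and its covariance converges to that of $Z$. So Lemma \ref{local} gives $\E F^{H_n}\to G$.

\subsubsection{Moments}

We have $(H_n)_{jk}=n^{-1}\sum_{s-t=j-k}\xi_s\bar\xi_t$. By Wick's formula,
\[
\beta_h(n):=n^{-1}\E\Tr H_n^h=n^{-h-1}\sum_\sigma N_\sigma(n).
\]
Here $N_\sigma(n)$ counts the points $(u,s)\in\{1,\dots,n\}^{h+1}$ at which all the linear forms in \eqref{poly} take values in $\{1,\dots,n\}$.

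Rounding every coordinate up changes each form by an amount between $-h$ and $h+1$. Rounding and then adding $h$ to $u$ gives $n^{h+1}v_\sigma\le N_\sigma(n+2h)$. Conversely, replacing lattice points by unit cubes and adding $h$ to $u$ gives $N_\sigma(n)\le(n+2h)^{h+1}v_\sigma$. So with $\beta_h=\sum_\sigma v_\sigma$ and $n>2h$,
\begin{equation}\label{sandwich}
(1-2h/n)^{h+1}\beta_h\le\beta_h(n)\le(1+2h/n)^{h+1}\beta_h .
\end{equation}
Thus all moments converge, and the $\beta_h$ are the moments of $G$. Since $\beta_h\le h!$, Carleman's condition holds. This proves (a).

\subsubsection{The tail}

Let $\kappa_n=\max_{|x|=1}\|A(x)\|^2$. We have $|A(x)v|^2=n^{-1}\int|\hat x|^2|\hat v|^2$, so the Cauchy--Schwarz inequality gives $\kappa_n=n^{-1}\max_{|x|=1}\|\hat x\|_4^4$. We first check that $\kappa_n\to\kappa$. Taking $x_t=n^{-1/2}g(t/n)$ with $g$ smooth, and using Riemann sums for $\|g*g\|_2^2$, gives $\liminf\kappa_n\ge\kappa$.

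For the other direction, choose $\varphi$ supported in an interval of finite length $L$ with
\[
\sup_\omega\sum_{k\in\Z}|\hat\varphi(\omega+k)|^2\le1+\delta,\qquad\int_\R|\hat\varphi|^4\ge1-\delta .
\]
A wide smooth cutoff of a Schwartz function whose transform approximates $\mathbf 1_{[0,1]}$ from below will do. For $|x|=1$, the function $g_\omega=\sum_tx_te(t\omega)\varphi(\cdot-t)$ is supported in an interval of length $n+L$ and satisfies $\|g_\omega\|_2^2\le1+\delta$. By scaling, $\int_\R|\hat g_\omega|^4\le\kappa(n+L)(1+\delta)^2$. The average of the left side over $\omega\in\T$ is $\|\hat x\|_4^4\int_\R|\hat\varphi|^4$. Hence $\limsup\kappa_n\le\kappa$.

Now take $n=h^2$. By \eqref{sandwich}, $\beta_h$ and $\beta_h(n)$ agree up to a bounded factor. Also
\[
n^{-1}\E\|A(\xi)\|^{2h}\le\beta_h(n)\le\E\|A(\xi)\|^{2h}.
\]
For suitable unit vectors $v,w$, the variable $\langle A(\xi)v,w\rangle$ is complex Gaussian with variance $\kappa_n$. Moreover $\|A(\cdot)\|$ is $\sqrt{\kappa_n}$-Lipschitz, and $\E\|A(\xi)\|\le\E\max_j|Z_n^\xi(j/2n)|\le C\sqrt{\log n}$. By (F3) and Minkowski's inequality,
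\[
(\kappa_n^hh!)^{1/2h}\le\big(\E\|A(\xi)\|^{2h}\big)^{1/2h}\le(\kappa_n^hh!)^{1/2h}+C\sqrt{\log n}.
\]
Therefore $\beta_h=(\kappa+o(1))^hh!$.

Markov's inequality with $h=\lfloor y/\kappa\rfloor$ gives $\Prob(Y>y)\le C_\eta e^{-(1-\eta)y/\kappa}$ for every $\eta>0$. Fix $\delta\in(0,1)$, and insert this bound, with $\eta$ small, in $\beta_h=\int hy^{h-1}\Prob(Y>y)\,dy$. By Chernoff's bound for the gamma distribution, the range $|y/(\kappa h)-1|>\delta$ contributes $O(\kappa^hh!e^{-ch})=o(\beta_h)$. So for large $h$,
\[
((1+\delta)\kappa h)^h\,\Prob(Y>(1-\delta)\kappa h)\ge\beta_h/2=(\kappa h)^he^{-h+o(h)}.
\]
Letting $\delta\to0$ shows that $y^{-1}\log\Prob(Y>y)\to-1/\kappa$. Finally, for $0<c<\|f\|_\infty$,
\[
\Prob(f(U)>c)\,\Prob(Y>x/c)\le1-F(x)\le\Prob(Y>x/\|f\|_\infty).
\]
This proves (b).

\subsubsection{The support}

It suffices to show that every $a>0$ is in the support of $G$. Suppose that $G$ gives no mass to $J=[a-\epsilon,a+\epsilon]$. Let $H^M$ be as in \eqref{HM}, with $\alpha=1$ and $V=|Z|^2$. Since $V$ is stationary, for every $j$
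\[
\E\|\mathbf 1_J(H^M)\Pi\delta_j\|^2=\tfrac12\mu_1^M[V](J)\to0\qquad(M\to\infty).
\]
By density, $\E\|\mathbf 1_J(H^M)\psi\|^2\to0$ for every fixed $\psi$ in the range of $\Pi$.

Let $z(x)=c\int_0^1e(xs)\,ds$ and $v_j=|z(j/2)|^2$. As $v_j\to0$, the operator $\Pi\diag(v)\Pi$ is compact, and it is non-zero for $c\ne0$. Choose $c$ so that its top eigenvalue is $a$, with unit eigenvector $\psi$. For $M\ge\sup_jv_j$,
\begin{equation}\label{quasi}
\|(H^M-a)\psi\|^2\le\sum_j|\psi_j|^2\big(|Z(j/2)|^2-|z(j/2)|^2\big)^2 .
\end{equation}
The sequence $(Z(j/2))_j$ is a centred Gaussian element of the $\ell^4$ space with weights $|\psi_j|^2$. The sequence $(z(j/2))_j$ is in its Cameron--Martin space, hence in the support of its law \cite[Theorem 3.6.1]{Bog}. So with positive probability the right side of \eqref{quasi} is at most $\epsilon^2/4$. On that event $\|\mathbf 1_J(H^M)\psi\|^2\ge3/4$ for all large $M$. This is a contradiction, and (c) follows.

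\subsubsection{Absolute continuity}

Let $u_k$ be orthonormal eigenvectors of $T_n(g)$. The eigenvalues are $\int g|\hat u_k|^2$, and $\sum_k|\hat u_k|^2=n$. So Jensen's inequality gives $n^{-1}\Tr\varphi(T_n(g))\le\int\varphi(g)$ for convex $\varphi$. Take $\varphi(u)=(2-u/y)_+$ and $g=|Z_n^\xi|^2$, which at each $\omega$ is exponential with mean $1$. In the limit, $G(y)\le\E\varphi(Y)\le2y$. In particular $G$ has no atom at zero.

The spectral averaging used in \cite{SV1} relies on monotone dependence on the random variables, which $H_n$ lacks. We use instead a dilation and an $L^p$ bound on spectral shifts, as Hislop and Klopp \cite{HK} do for sign-indefinite potentials; see also \cite{CHN}. For this we need to resolve the noise into pieces with well localised Fourier transforms. The next lemma does so with a frame modelled on the local Fourier bases of Coifman and Meyer \cite{CM}.

\begin{lem}\label{frame}
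There is a finite family $\{v_\lambda\}$ in $\C^n$ with $\sum_\lambda v_\lambda v_\lambda^*=\mathrm{Id}$ such that, for every $p\ge1$,
\[
\sum_\lambda\sum_{j=-n}^{n-1}|Z_n^{v_\lambda}(j/2n)|^{1/p}\le C_p\,n .
\]
\end{lem}

\begin{proof}
Fix a real $w\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}w(u-k)^2=1$. Put
\[
w_k(t)=w\Big(\log\frac t{n+1-t}-k\Big)\quad\text{for }0<t<n+1,
\]
and $w_k(t)=0$ elsewhere. Only $|k|\le1+\log n$ matter at integer $t$. For these $k$, the support of $w_k$ lies in an interval of length less than $L_k=\lceil Cne^{-|k|}\rceil$, and the $r$th derivative of $w_k$ is $O_r(L_k^{-r})$. Define
\[
v_{k,a}(t)=L_k^{-1/2}w_k(t)e(at/L_k),\qquad0\le a<L_k .
\]
Summing over $a$ first gives $\sum_{k,a}v_{k,a}(t)\overline{v_{k,a}(s)}=\mathbf 1_{\{s=t\}}$. Summation by parts $r$ times gives
\[
|Z_n^{v_{k,a}}(\omega)|\le C_r(L_k/n)^{1/2}\big(1+L_k\operatorname{dist}(\omega+a/L_k,\Z)\big)^{-r}.
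\]
Take $r>p$. The sum over $j$ is then at most $C_p(L_k/n)^{1/(2p)}\,n/L_k$. Summing over $a$ and $k$ gives the bound $C_pn\sum_ke^{-|k|/(2p)}$.
\end{proof}

Fix $1<p<\infty$ with conjugate exponent $q$, and fix $\varphi\in C_c^\infty(0,\infty)$. Let $s_k(\cdot)$ denote singular values, and put $\Phi(x)=\sum_k\varphi(s_k(A(x)))$. By Lemma \ref{frame} we can write $\xi=\sum_\lambda\eta_\lambda v_\lambda$ with i.i.d.\ standard complex Gaussian $\eta_\lambda$.

We differentiate $\E\Phi(t\xi)$ at $t=1$ in two ways: by the homogeneity of singular values, and by differentiating the density of $(t\eta_\lambda)_\lambda$. With $s_k=s_k(A(\xi))$, this gives
\begin{equation}\label{dilate}
\E\sum_ks_k\varphi'(s_k)=2\sum_\lambda\E\big[(|\eta_\lambda|^2-1)\big(\Phi(\xi)-\Phi(\xi-\eta_\lambda v_\lambda)\big)\big].
\end{equation}
The subtracted terms have mean zero, because $\xi-\eta_\lambda v_\lambda$ is independent of $\eta_\lambda$.

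A rank one perturbation of norm $\rho$ changes $\sum_k\varphi(s_k)$ by $\int\varphi'\zeta$, where $\zeta(s)$ is the change in $\#\{k:s_k>s\}$. By (F2), $|\zeta|\le1$ and $\int|\zeta|\le\rho$. So the change is at most $\|\varphi'\|_q\,\rho^{1/p}$ in absolute value. The $j$th row of $A(v)$ has norm at most $|Z_n^v(j/2n)|$. Changing one row at a time gives
\[
|\Phi(\xi)-\Phi(\xi-\eta_\lambda v_\lambda)|\le\|\varphi'\|_q\,|\eta_\lambda|^{1/p}\sum_j|Z_n^{v_\lambda}(j/2n)|^{1/p}.
\]
Insert this in \eqref{dilate}, use Lemma \ref{frame}, divide by $n$, and let $n\to\infty$. We obtain
\begin{equation}\label{wegner}
\big|\E\big[\sqrt Y\,\psi(\sqrt Y)\big]\big|\le C_p\|\psi\|_q
\end{equation}
for every $\psi\in C_c^\infty(0,\infty)$ with $\int\psi=0$.

For a general $\psi$, subtract $L^{-1}\chi(\cdot/L)\int\psi$, where $\chi\in C_c^\infty(1,2)$ has integral $1$. As $L\to\infty$, this correction has no effect on either side of \eqref{wegner}. By duality, $\sqrt Y$ has a density $\varrho$ on $(0,\infty)$ with $s\varrho(s)\in L^p$. This proves (d) for $G$. The assertion for $F$ follows by conditioning on $U$.

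\subsubsection{Proof of (e)}

By (a) and the bound $G(y)\le2y$, the function $\E Y^z$ is analytic for $\re z>-1$. It equals $1$ at $z=0$, so its zeros are isolated. For real $t$,
\[
\int_{(0,\infty)}x^{it}\,dF=\E Y^{it}\int_{\{f>0\}}f^{it}.
\]
So $F$ determines the last integral on a dense set of $t$, and by continuity for all $t$. This determines the law of $f(U)$.\qed

\subsection{Proof of Theorem \ref{all}}

\subsubsection{Inconsistency}

Write $f=f_X$. Put $u_\omega=n^{-1/2}(e(-k\omega))_{k\le n}$ and $J_n(\omega)=\langle\Gamma_nu_\omega,u_\omega\rangle$. Since $\int u_\omega u_\omega^*\,d\omega=n^{-1}\mathrm{Id}$, Jensen's inequality gives
\begin{equation}\label{jensen}
n^{-1}\E\Tr\Gamma_n^{1/2}\le\int\E\sqrt{J_n}\le\int\sqrt{\E J_n}.
\end{equation}
Let $z_k=\sum_{t=1}^kX_te(t\omega)$ and $d(p,q)=|z_q-z_p|^2$. The term $X_sX_te((s-t)\omega)$ occurs $n-|s-t|$ times on each side of
\begin{equation}\label{Jn}
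n^2J_n=\sum_{q=1}^nd(0,q)+\sum_{p=1}^{n-1}d(p,n),
\end{equation}
which proves this identity. Now $\E d(p,p+L)=L\,K_L*\nu_X$, so $\E J_n\to f$ a.e.\ by (F1). Also $\int\E J_n=\gamma_X(0)$, and hence $\sqrt{\E J_n}\to\sqrt f$ in $L^1(\T)$. If $f=0$ a.e., then \eqref{jensen} shows that $F^{\Gamma_n}\to\delta_0$ in probability.

Suppose now that $f$ is not a.e.\ zero and that $\Gamma_n$ is consistent. The lower limit of the left side of \eqref{jensen} is then at least $\int\sqrt f$. This forces $\E\sqrt{J_n}\to\sqrt f$ in $L^1(\T)$. Choose a set $E\subset\T$ of positive measure on which $f>0$ and $\sup_LK_L*\nu_X$ is bounded. Expanding the square gives $\int_E\E(\sqrt{J_n}-\sqrt f)^2\to0$. Hence $\|J_n-f\|\to0$, where $\|\cdot\|$ denotes the norm in $L^1(\Prob\otimes d\omega|_E)$.

Put $d'(p,q)=d(p,q)-|p-q|f$ and $\mathcal R(a,b)=\sum_{a\le p<q\le b}d'(p,q)$. By \eqref{Jn} and strict stationarity,
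\[
\|\mathcal R(a,b)-\mathcal R(a+1,b-1)\|=(b-a)^2\|J_{b-a}-f\|\qquad(a<b).
\]
Telescoping gives $\|\mathcal R(a,b)\|=o(n^3)$, uniformly for $0\le a\le b\le4n$. Let $B_i=\{in,\dots,(i+1)n-1\}$ for $0\le i\le3$. By inclusion and exclusion, in the norm $\|\cdot\|$,
\begin{equation}\label{blocks}
n^{-3}\sum_{p\in B_i,\,q\in B_j}d(p,q)\to f\int_i^{i+1}\!\!\int_j^{j+1}|s-t|\,ds\,dt .
\end{equation}
The double integral equals $|i-j|$ if $i\ne j$, and $1/3$ if $i=j$.

Let $w_i=n^{-3/2}\sum_{p\in B_i}z_p$. For real $c_i$ with $\sum c_i=0$,
\[
\Big|\sum_ic_iw_i\Big|^2=-\frac1{2n^3}\sum_{i,j}c_ic_j\sum_{p\in B_i,\,q\in B_j}d(p,q).
\]
Regard $w_1-w_0$, $w_2-w_1$ and $w_3-w_2$ as vectors in $\R^2$. By \eqref{blocks} and polarisation, their Gram matrix converges in $\|\cdot\|$ to
\[
\frac f6\begin{pmatrix}4&1&0\\1&4&1\\0&1&4\end{pmatrix}.
\]
This matrix is invertible on $E$. But three vectors in the plane have Gram determinant zero. This contradiction proves (a).

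\subsubsection{A mixing process without an LSD}

Let $\mathcal C$ be the class of finitely dependent stationary processes $V$ with values in the unit circle whose law is invariant under $V_t\mapsto e(a+tb)V_t$ for all $a,b$. It contains the i.i.d.\ uniform sequence. The invariance makes every pair $(V_s,V_t)$, $s\ne t$, uniform on the torus. So $\sqrt2\re V$ is a regular, pairwise independent white noise, and its LSD is $G$ by Theorem \ref{main}.

Put $E_h=\{1,\dots,r\}\cup\{h+1,\dots,h+r\}$. Let $d_r(V,V')$ be the supremum over $h\ge0$ of the total variation distance between the laws of $(V_t)_{t\in E_h}$ and $(V_t')_{t\in E_h}$.

\begin{lem}\label{perturb}
For $V\in\mathcal C$, $r\ge1$ and $\delta>0$, there are $V'\in\mathcal C$ and $n\ge r$ such that $d_r(V,V')\le\delta$ and $\E\|Z_n^{V'}\|_1\le\delta$.
\end{lem}

\begin{proof}
Let $V$ be $q$-dependent. For large integers $K$ and $L_0$, put $n=KL_0$ and $N=K^2L_0$. Choose $L$ uniformly in $\{L_0+1,\dots,2L_0\}$, then $O$ uniformly in $\{0,\dots,L-1\}$, and choose $a,b$ independently and uniformly in $\T$. All these choices are independent of $V$. The process
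\[
\xi_t=e(a+tb)\,V_{(t+O)\bmod L}
\]
is stationary and has the required invariance. Take i.i.d.\ copies $\xi^{(s)}$, $s\in\Z$, of it, and independent i.i.d.\ uniform variables $U_s$. Let $\tau(t)$ be the index of the largest of $U_{t-N+1},\dots,U_t$, and set $V_t'=\xi_t^{(\tau(t))}$. Then $V'$ is $N$-dependent and belongs to $\mathcal C$. Also $\Prob(\tau(t)\ne\tau(t+1))\le2/N$.

We first estimate $d_r$. Suppose that $h\le r+q$. Outside an event of probability $O((r+q)/L_0)$, $\tau$ is constant on $[1,h+r]$ and this interval does not wrap around modulo $L$. Given such values of $\tau$, $L$ and $O$, the two laws agree, by the stationarity and invariance of $V$.

Suppose next that $h>r+q$, so that the two windows of $V$ are independent. Outside an event of probability $O(r/L_0)$, $\tau$ is constant on each window and neither window wraps around. If the two values of $\tau$ differ, the laws agree. If they coincide, then $h<N$, and the laws agree provided that $\operatorname{dist}(h,L\Z)>r+q$. The inequality $|h-kL|\le r+q$ is possible for only $O(K^2)$ integers $k\ge1$, and for each of them it excludes $O(r+q)$ values of $L$. Altogether,
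\[
d_r(V,V')=O\big(K^2(r+q)/L_0\big).
\]

We now estimate $Z_n^{V'}$. Always $\|Z_n^{V'}\|_1\le1$, and $\tau$ is constant on $[1,n]$ with probability at least $1-2/K$. Since $\xi_{t+L}=e(Lb)\xi_t$,
\[
\sqrt n\,Z_n^\xi(\omega)=\Big(\sum_{t=1}^L\xi_te(t\omega)\Big)\sum_{j=0}^{\lfloor n/L\rfloor-1}e(jL(\omega+b))+\text{(fewer than $L$ further terms)}.
\]
Given $L,O,a,b$, the first factor has mean square $L$ at each $\omega$. The second has $L^1$ norm $O(\log K)$, and the remainder has $L^1$ norm at most $\sqrt L$. Hence $\E\|Z_n^{V'}\|_1=O(K^{-1/2}\log K)$. Choose $K$ large, and then $L_0$.
\end{proof}

Start with the i.i.d.\ sequence $V^{(1)}$. Given $V^{(k)}$, choose $n_k'\ge k$ so that the ESD of $\Gamma_{n_k'}(\sqrt2\re V^{(k)})$ is at expected L\'evy distance at most $2^{-k}$ from $G$. Choose $r_k$ larger than $n_k'$ and than all earlier $r_j$ and $n_j$. Lemma \ref{perturb}, with $r=r_k$ and $\delta=2^{-k}$, supplies $V^{(k+1)}$ and $n_k$.

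The finite dimensional laws converge to those of a stationary process $V$ with $d_{r_k}(V,V^{(k)})\le2^{1-k}$. Pairwise independence passes to the limit. The bound is uniform in the lag $h$, and distant windows of $V^{(k)}$ are independent, so $V$ is mixing.

Let $X=\sqrt2\re V$. Along $n_k'$, its ESD tends to $G$ in probability. Along $n_k$, we have
\[
\E\|Z_{n_k}^X\|_1\le\sqrt2\,\E\|Z_{n_k}^V\|_1\le\sqrt2\,(2^{-k}+2^{-k})\to0 .
\]
So $I_{n_k}\loc0$, and Lemma \ref{local} shows that the expected ESD tends to $\delta_0$. Hence the ESD tends to $\delta_0$ in probability. This proves (b).\qed

\subsection{Proof of Theorem \ref{variants}}

Write $f=f_X$, and omit the superscript $X$. Comparing Fourier coefficients gives
\begin{equation}\label{symbols}
\Gamma_n^{\alpha,II}=T_{m_n}(I_n),\qquad\Gamma_n^{\alpha,I}=T_n(S_{m_n}I_n),\qquad\Gamma_n^*=T_n\big(I_n+2\re S_n(\overline{Z_n}\tilde Z_n)\big).
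\end{equation}
Fix a realisation for which Lemma \ref{clt} holds and $\hat\gamma_X(0)\to\int f$. The variables $|Z_n(U)|^2$ and $|\tilde Z_n(U)|^2$ converge in law, and their means converge to the mean of the limit. So they are uniformly integrable.

Let $Q_n$ be $I_n$ or $\overline{Z_n}\tilde Z_n$, and let $Q$ be $|Z|^2$ or $\bar Z\tilde Z$, respectively. Then $Q_n(U)$ is uniformly integrable and $Q_n\loc f(U)Q$. This convergence, and those below, hold jointly for the two choices. By Wick's formula, $Q-\E Q$ is stationary with spectral density $(1-|y|)_+$ or $(1-|y-1|)_+$. Thus
\[
Q(x)=\E Q(0)+\int_{-2}^2e(xy)\,d\zeta(y),
\]
where $\zeta$ has orthogonal increments and $\E|d\zeta|^2\le dy$.

For a bounded function $k$ on $[-2,2]$, put $k[Q](x)=k(0)\E Q(0)+\int k(y)e(xy)\,d\zeta(y)$. Let $k[Q_n]$ be obtained by multiplying the $h$th Fourier coefficient of $Q_n$ by $k(h/n)$. If $k$ is Lipschitz, it extends to a Lipschitz function of period $8$, so $k(y)=\sum c_je(jy/8)$ with $\sum|c_j|<\infty$. Then $k[Q_n](\omega)=\sum c_jQ_n(\omega+j/(8n))$, and therefore
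\begin{equation}\label{mult}
k[Q_n]\loc f(U)\,k[Q],\quad\text{with $k[Q_n](U)$ uniformly integrable.}
\end{equation}

\subsubsection{The case $\alpha>0$, and $\Gamma_n^*$}

For small $\delta$, let $k$ be the trapezoid equal to $1$ on $|y|\le\alpha-2\delta$ and to $0$ on $|y|\ge\alpha-\delta$. Let $k'$ be the trapezoid equal to $1$ on $|y|\le\alpha+\delta$ and to $0$ on $|y|\ge\alpha+2\delta$. For large $n$,
\[
S_{m_n}Q_n=k[Q_n]+S_{m_n}\big((k'-k)[Q_n]\big).
\]
By \eqref{mult},
\[
\lim_n\|(k'-k)[Q_n]\|_1=\E|(k'-k)[Q](0)|\int f\le C\sqrt\delta .
\]
So by Kolmogorov's inequality, the second term is small in measure when $\delta$ is small. As $\delta\to0$, $k[Q]\to\mathbf 1_{[-\alpha,\alpha]}[Q]$ in mean square. Hence
\[
S_{m_n}Q_n\loc f(U)\,\mathbf 1_{[-\alpha,\alpha]}[Q].
\]
For $\Gamma_n^*$ we use this with $m_n=n$. Every symbol in \eqref{symbols} thus converges locally to $f(U)V$, for a process $V$ that is independent of $U$ and does not depend on $X$. Lemma \ref{local}, applied first to i.i.d.\ signs and then to $X$, gives the result.

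\subsubsection{The case $\alpha=0$}

Let $k$ be the trapezoid equal to $1$ on $[-\delta,\delta]$ and to $0$ outside $[-2\delta,2\delta]$. For large $n$, the banded matrices do not change when $I_n$ is replaced by $k[I_n]$. The convergence in \eqref{mult} is joint with $U$. Approximating $f$ in $L^1$ by continuous functions, we get
\[
\lim_n\|k[I_n]-f\|_1=\E\big|k[\,|Z|^2](0)-1\big|\int f\le C\sqrt\delta .
\]

For type I, (F1) now gives $S_{m_n}I_n\to f$ in measure. So $S_{m_n}I_n\loc f(U)$, and Lemma \ref{local} with $V\equiv1$ shows that the LSD is the law of $f(U)$.

For type II, the trace norm of $T_m(g)$ is at most $m\|g\|_1$, as one sees by splitting $g$ into its positive and negative parts. By (F2), the Wasserstein distance between the ESDs of $\Gamma_n^{0,II}$ and $T_{m_n}(f)$ has upper limit at most $C\sqrt\delta$ for every $\delta$. The ESD of $T_{m_n}(f)$ converges to the law of $f(U)$ by Szeg\H{o}'s theorem \cite{TZ}. This completes the proof.\qed

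\end{document}
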